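\documentclass[a4paper]{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Bk}{\mathbf{B}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\ax}{\mathfrak{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{Infinite topology in the Willmore boundary problem for an open set of Dirichlet data}
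\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} By a theorem of Hardt and Simon, smooth closed curves in $\R^3$ bound an area minimizer of finite genus. We show that the corresponding statement for the Willmore energy is false, and that the failure is stable under perturbations of the boundary. There is a non-empty open set of smooth Dirichlet data for which the infimum of the Willmore energy among all compact immersed surfaces is not attained. The infimum can be arbitrarily small.

For these data, the least energy in genus at most $g$ exceeds the infimum by an amount comparable to $1/g$. All minimizing sequences converge to the same varifold, which consists of six Willmore annuli meeting along a closed curve. The proof combines a variant of Simon's monotonicity identity with a stability estimate at this curve that holds for surfaces of every topological type.
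\end{abstract}

\noindent\textbf{Keywords:} Willmore energy, Dirichlet problem, infinite topology, monotonicity formula, varifolds, saddle towers.

\noindent\textbf{MSC(2020):} 49Q10, 49Q20 (primary), 53A10, 53C42, 35J35 (secondary).

\section{Introduction}

The Willmore energy is the simplest model for the bending of elastic sheets and biological membranes, cf.\ \cite{Can70,Hel73}, and a basic object of conformal surface theory. Let $f\colon\Sigma\to\R^3$ be a smooth immersion of a compact surface with local unit normal $\nu$, second fundamental form $A$ and mean curvature vector $\vec H=H\nu$, where $H=\frac12\operatorname{tr}A$. Its \emph{Willmore energy} is
\[
\W(f)=\int_\Sigma H^2\dd\mu_f .
\]
Critical points solve $\Delta H+|A^0|^2H=0$ and are called \emph{Willmore surfaces}.

\emph{Dirichlet data} consist of a smooth embedding $b\colon\Gamma\to\R^3$ of a closed one-manifold and a smooth unit vector field $\eta$ normal to $b$. Let $\A(b,\eta)$ be the class of all smooth immersions $f\colon\Sigma\to\R^3$ of compact surfaces with $\partial\Sigma=\Gamma$, $f|_\Gamma=b$ and outer co-normal $\eta$. The surface $\Sigma$ need not be connected or orientable, and its genus is free. This article asks whether
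\begin{equation}\label{eq:M}
M(b,\eta)=\inf\{\W(f):f\in\A(b,\eta)\}
\end{equation}
is attained, at least for generic data.

\subsection{State of the art}

Most existence results restrict the topology of the competitors. Sch\"atzle \cite{Sch10} obtains branched Willmore surfaces in $\R^n\cup\{\infty\}$ with given Dirichlet data by minimization under such a restriction. For annuli of revolution, minimizers are found in \cite{DDG08,EG19}. Schlierf \cite{Sch24} proves existence of minimizers and convergence of the Willmore flow in this class below a threshold given by Simon's Li-Yau inequality. Pozzetta \cite{Poz21} shows that, if the boundary is a round circle and the co-normal is free, there is no minimizer of prescribed positive genus. In his example, minimizing sequences lose their handles.

Novaga and Pozzetta \cite{NP20} drop all control of the genus and find minimizers among connected integral varifolds if the infimum is below $4\pi$. As pointed out in \cite{Sch24}, this leaves open how regular such weak solutions are and what happens to the topology along minimizing sequences of immersions.

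Two related problems suggest that the genus should stay bounded. For the area, Hardt and Simon \cite{HS79} prove that minimizers among oriented surfaces of all genera are smooth up to the boundary, and so have finite genus. For closed surfaces, handles are expensive: the least Willmore energy in genus $g$ tends to $8\pi$, twice that of the sphere \cite{KLS10}. Heller and Heller \cite{HH26} recently showed that it is attained by Lawson's surface and increases with $g$ once $g$ is large.

\subsection{Main results}

We take $\Gamma$ to be a union of six circles. Let $M_g(b,\eta)$ be the infimum in \eqref{eq:M} under the constraint $\chi(\Sigma)\ge-4-2g$. For connected orientable surfaces, this means genus at most $g$.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is a set $\mathcal U$ of Dirichlet data which is open in the $C^\infty$ topology, contains rotationally symmetric data, and has the following property. If $(b,\eta)\in\mathcal U$, then $M(b,\eta)<\varepsilon$ and there are $c,C>0$ with
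\begin{equation}\label{eq:rate}
\frac cg\le M_g(b,\eta)-M(b,\eta)\le\frac Cg\qquad\text{for all large $g$.}
\end{equation}
In particular, $M(b,\eta)$ is not attained, and $\chi(\Sigma)\to-\infty$ along every minimizing sequence.
\end{theorem}

The upper bound is realized by embedded, connected, orientable surfaces. The theorem therefore remains true if any of these properties is imposed on the competitors. It shows that neither a genericity assumption nor a universal energy bound can guarantee a minimizer in \eqref{eq:M}.

The second result identifies the limit. A \emph{Willmore book} consists of six Willmore annuli which meet along a closed curve and satisfy natural junction conditions there, cf.\ Definition~\ref{def:book}. We write $\mathbf d$ for the bounded Lipschitz distance of varifolds.

\begin{theorem}\label{thm:limit}
For every $(b,\eta)\in\mathcal U$ there is a Willmore book $S$ with Dirichlet data $(b,\eta)$ and $\W(S)=M(b,\eta)$. No two of its annuli are tangent at any point of the junction curve. Moreover, there is $c>0$ such that
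\[
\W(f)-\W(S)\ge c\,\mathbf d(V_f,V_S)^2\qquad\text{for all $f\in\A(b,\eta)$ with $\W(f)\le\W(S)+c$.}
\]
In particular, every minimizing sequence converges to $S$ as varifolds.
\end{theorem}

Thus the relaxation of \eqref{eq:M} has a unique solution. It is singular along a curve, and not merely because smooth sheets cross there.

\begin{remark}
Our method needs several boundary components. We do not know whether Theorem~\ref{thm:main} holds for a single Jordan curve.
\end{remark}

\subsection{Strategy of proof and outline}

Section~\ref{sec:prelim} recalls Simon's formula and proves two rigidity lemmas for stationary varifolds. Simon's formula uses a vector field $X$ with $\dv_TX-|X^\perp|^2=0$ for all planes $T$. In Section~\ref{sec:books} we use instead a field for which this expression equals $3\ip\tau\nu^2$ along a circle with unit tangent $\tau$. We build a narrow Willmore book adapted to this field and show that it persists under perturbations of the data.

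A smooth surface close to the book must have handles along the junction, and on a handle $\ip\tau\nu\ne0$. This costs energy. The main work, done in Section~\ref{sec:est}, is to show that the cost dominates all other terms, whatever the number, size and shape of the handles. Section~\ref{sec:proof} concludes the proofs. For the upper bound we replace the junction by one of Karcher's saddle towers \cite{Kar88}, following the desingularization method of Kapouleas \cite{Kap97}. This is done in Appendix~\ref{app}.

Lipschitz approximation by means of a maximal function goes back to Allard \cite{All72} and Almgren. The quantity $\int\ip\tau\nu^2$ and the radial test field of Section~\ref{sec:energy} come from Simon's work on cylindrical tangent cones \cite{Sim93b}. The regularity theorems near unions of half-planes in \cite{Sim93b,BMW25} need hypotheses which exclude handles. Here handles are always present and have to be estimated.

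\section{Geometric preliminaries and notation}\label{sec:prelim}

\subsection{Varifolds}

We write $V_f$ for the varifold of an immersion and $\mu_V$ for the weight of a varifold $V$. Planes $T$ are identified with orthogonal projections, and $\nu$ denotes a unit normal of $T$. An integral varifold is \emph{cyclic} if its flat chain modulo $2$ has no boundary. Besides Allard's compactness and regularity theorems \cite{All72}, we use two facts.
\begin{itemize}
\item If cyclic integral varifolds converge with locally bounded first variation, then their chains modulo $2$ converge to the chain of the limit. In particular the limit is cyclic \cite[Theorem 3.3]{Whi09}.
\item A stationary integral $1$-varifold in $\R^2$ or $\Sph^2$ is a locally finite net of geodesic segments \cite{AA76}.
\end{itemize}
Let $\Cc$ be the class of stationary, cyclic, integral $2$-varifolds in $\R^3$ with $\mu_V(B_r(x))\le3\pi r^2$ for all balls.

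\subsection{Simon's Li-Yau inequality}

For a Lipschitz vector field $X$, the first variation formula reads
\begin{equation}\label{eq:fv}
\int\dv_TX\dd\mu=-2\int\ip{\vec H}X\dd\mu+\int_\partial\ip X\eta .
\end{equation}
Completing the square gives
\begin{equation}\label{eq:square}
\W=\int|\vec H+X^\perp|^2\dd\mu+\int\big(\dv_TX-|X^\perp|^2\big)\dd\mu-\int_\partial\ip X\eta .
\end{equation}
Truncations of $X=2(x-z)/|x-z|^2$ lead to Simon's monotonicity formula \cite{Sim93a}. We need two of its consequences, cf.\ \cite[Appendix B]{NP20} and \cite[Appendix A]{KS04}. If $z\in f(\Sigma)\setminus f(\partial\Sigma)$, then
\begin{equation}\label{eq:LY}
\pi\le\frac{\W(f)}4+\frac12\int_\partial\frac{\ip\eta{x-z}}{|x-z|^2}.
\end{equation}
For concentric balls which miss the boundary, with $r<\rho$, and for $0<\delta\le1$,
\begin{equation}\label{eq:mono}
r^{-2}\mu(B_r)\le(1+\delta)\rho^{-2}\mu(B_\rho)+C\delta^{-1}\int_{B_\rho}H^2\dd\mu .
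\end{equation}

\subsection{The model junction}

Fix a small $\alpha>0$ such that the unit vectors
\[
\theta_j=\exp\big(i(\pi j/3+(-1)^j\alpha)\big)\in\R^2,\qquad j=1,\dots,6,
\]
lie in the neighborhood given by Lemma~\ref{lem:tower}. Their sum is zero, no two of them are parallel, and they are the vertices of a hexagon with interior angles $2\pi/3$. All constants may depend on $\alpha$. Write points of $\R^2\times\R$ as $(y,s)$ and put $\tau=\partial_s$. Let $\Bk$ be the sum of the six half-planes $[0,\infty)\theta_j\times\R$, called its \emph{wings}.

\begin{lemma}\label{lem:cyl}
Let $V\in\Cc$ and suppose that $\tau$ is tangent to $V$ almost everywhere. Then $V$ is a sum of at most three planes, or of six half-planes with a common boundary line.
\end{lemma}

\begin{proof}
Testing the first variation with multiples of $\tau$ shows that $V=N\times\R$ for a stationary net $N$. Counted with multiplicity, an even number of edges meets at each vertex, and this number is at most six. If it is six somewhere, equality holds in the monotonicity formula and $N$ is a cone. Otherwise every edge continues straight through each vertex, since four unit vectors in $\R^2$ with sum zero form two opposite pairs. Then $N$ is a sum of at most three lines.
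\end{proof}

\begin{lemma}\label{lem:rigid}
If $V\in\Cc$ agrees with $\Bk$ on $\{|y|>t\}$ for some $t$, then $V=\Bk$.
\end{lemma}

\begin{proof}
Take $t$ minimal and suppose that $t>0$. Let $V'$ be the restriction of $V$ to $\{|y|\le t\}$. It is stationary away from the six lines $\{t\theta_j\}\times\R$.

We first show that $V'$ is supported in the prism over the hexagon with vertices $t\theta_j$. Consider a closed disc with center $y_0$ containing the hexagon. Let $\varphi\ge0$ be a smooth nondecreasing function of $|y-y_0|$ which vanishes exactly on this disc. Then $\dv_T(\varphi\,(y-y_0))\ge\varphi$ for every $T$. Cutting this field off in $s$, we find for $\Phi(R)=\int_{|s|\le R}\varphi\dd\mu_{V'}$ that
\[
\Phi(R)\le C\big(\Phi(R+1)-\Phi(R)\big).
\]
As $\Phi$ grows at most quadratically, it vanishes. The hexagon is the intersection of all such discs.

A tangent cone of $V$ at a point of one of the six lines therefore consists of the outer half-plane and a cone in a wedge of angle $2\pi/3$. The link of the latter is a net in a lune. Along an edge which is not part of a meridian, the longitude is strictly monotone. If there were such edges, the net could not be balanced at the largest longitude they reach. So the cone in the wedge is a sum of half-planes. Their number is odd, as $V$ is cyclic. Their directions add up to a unit vector, and each has a component at least $\frac12$ along the bisector of the wedge. Hence there is exactly one, and $V$ has density one on the six lines.

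The same applies to all limits of translates of $V$ in the direction $\tau$. By compactness and Allard's theorem, there is $\delta>0$ such that $V$ is a smooth minimal graph in the $\delta$-ball about each point of the lines. By unique continuation it agrees with $\Bk$ there. The rest of the prism lies in a smaller cylinder, which contradicts the choice of $t$.
\end{proof}

\section{Willmore books}\label{sec:books}

A \emph{book} consists of six immersions $F_j\colon\Sph^1\times[0,w]\to\R^3$, its \emph{wings}, with a common \emph{junction curve} $\gamma=F_j(\cdot,0)$. Its Dirichlet data are those along $\Sph^1\times\{w\}$, and its energy is the sum of the energies of the wings. Along $\gamma$, let $\tau$ be the unit tangent and $J$ the rotation by $\pi/2$ in the normal plane. Let $e_j$ be the co-normal pointing into the $j$-th wing, and $\nu_j=Je_j$.

\begin{definition}\label{def:book}
A book is a \emph{Willmore book} if its wings are Willmore surfaces and, along $\gamma$,
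\begin{enumerate}[(J1)]
\item $\sum_je_j=0$;
\item there is a vector field $X_0$ with $H_j=-\ip{X_0}{\nu_j}$ for all $j$;
\item $\sum_j\big((\partial_{e_j}H_j)\nu_j-H_j\partial_{e_j}\nu_j-H_j^2e_j\big)$ is tangent to $\gamma$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:first}
Let a book satisfy \textup{(J1)--(J3)}. Let $v_j$ be smooth vector fields on the wings which vanish near the outer boundary, agree on $\gamma$ and are normal to $\gamma$ there. Then, along the books $F_j+\varepsilon v_j$,
\[
\frac{\mathrm d}{\mathrm d\varepsilon}\Big|_{\varepsilon=0}\Big(\W-\int_\gamma\Big\langle X_0,\sum_je_j\Big\rangle\Big)=\sum_j\int(\Delta H+|A^0|^2H)\ip{v_j}{\nu}\dd\mu .
\]
\end{lemma}

\begin{proof}
With $\phi=\ip v\nu$, the boundary term in the first variation of $\W$ on one wing is
\[
\int_\gamma\big(\phi\,\partial_eH-H\partial_e\phi-H^2\ip ve\big).
\]
By (J3), the sum over all wings is $-\int_\gamma\sum_jH_j\ip{\partial_{e_j}v_j}{\nu_j}$. The variation of $e_j$ is $\ip{\partial_{e_j}v_j}{\nu_j}\nu_j-\ip{e_j}{\partial_\tau v}\tau$. The claim follows from (J1) and (J2).
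\end{proof}

\subsection{A rotationally symmetric book}

In cylindrical coordinates $(\varrho,z)$, let $\gamma_0$ be the circle $\{\varrho=1,\ z=0\}$. We identify its normal planes with $\R^2$ by the frame $(e_\varrho,e_z)$. Near $\gamma_0$, put
\[
X=(\varrho-2)e_\varrho+2ze_z .
\]
On $\gamma_0$, the field $X=-e_\varrho$ is the curvature vector, and $DX=\operatorname{diag}(1,2,-1)$ in the frame $(e_\varrho,e_z,\tau)$. Hence, for every plane $T$,
\begin{equation}\label{eq:key}
\dv_TX-|X^\perp|^2=2-\big(\nu_\varrho^2+2\nu_z^2-\nu_\tau^2\big)-\nu_\varrho^2=3\ip\tau\nu^2\qquad\text{on $\gamma_0$.}
\end{equation}

For surfaces of revolution near $\gamma_0$, the Willmore equation is a regular ordinary differential equation of fourth order. One may prescribe the initial direction, $H$ and $\partial_eH$. So there are Willmore surfaces of revolution $F_j^0\colon\Sph^1\times[-r_0,r_0]\to\R^3$, with $t$ the arc length of the profile curve, which pass through $\gamma_0$ at $t=0$ with $e_j=\theta_j$ and satisfy
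\begin{equation}\label{eq:base}
\vec H+X^\perp=O(t^2).
\end{equation}
Conditions (J1) and (J2) hold with $X_0=X$. On $\gamma_0$ we have $A(\tau,\tau)=\ip X\nu=-H$, so $\partial_e\nu=-3He$. Differentiating $H=-\ip X\nu+O(t^2)$ gives $\partial_eH=2H\ip Xe$. Therefore the $j$-th term in (J3) is
\[
2H_j\big(\ip X{e_j}\nu_j-\ip X{\nu_j}e_j\big)=2H_jJX .
\]
Since $\sum_jH_j=-\ip X{J\sum_je_j}=0$, the restriction of $F^0$ to $t\in[0,w]$ is a Willmore book.

\subsection{Perturbation of the Dirichlet data}

Consider the space of six-tuples of smooth maps $\Sph^1\times[-r_0,r_0]\to\R^3$ which agree at $t=0$, with the $C^\infty$ topology.

\begin{proposition}\label{prop:ift}
Let $\mathcal N$ be a neighborhood of $F^0$ in this space and let $w>0$ be sufficiently small. All Dirichlet data close enough to those of $F^0|_{[0,w]}$ are the data of a Willmore book $F|_{[0,w]}$ with $F\in\mathcal N$.
\end{proposition}

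\begin{proof}
Let $\Pi$ be the orthogonal projection of $\R^6$ onto the plane $\Lambda=\{(\ip h{J\theta_j})_j:h\in\R^2\}$. Fix a cutoff function $\zeta$ with $\zeta=1$ on $[0,\frac14]$ and $\zeta=0$ on $[\frac12,\infty)$. We look for
\[
F_j=F_j^0+G_j+a_j\nu+\zeta(t/w)\ip h{\theta_j}\,\partial_tF_j^0 .
\]
Here $\nu$ is the normal of $F_j^0$, the small term $G_j$ is supported in $\{t\ge w/2\}$ and produces the new data, and $h(s,t)$ is defined by $(\ip h{J\theta_j})_j=\Pi a$. The unknown $a\in H^{k+4}(\Sph^1\times[0,w],\R^6)$, with $k$ large, is subject to
\[
a=\partial_ta=0\ \text{ at }t=w,\qquad(1-\Pi)a=0\ \text{ at }t=0 .
\]
The last condition says that the wings share the curve $\gamma_0+h(\cdot,0)$.

We have to solve the six Willmore equations and three junction conditions. Conditions (J1) and (J3) are equations in the normal plane of the junction curve, which we project to that of $\gamma_0$. Condition (J2) says that $(H_j)_j$ has no component orthogonal to a plane close to $\Lambda$. We project this component to $\Lambda^\perp$. The resulting system depends smoothly on $a$ and $G$.

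Linearize at $a=0$, $G=0$, and rescale by $1/w$. As $w\to0$, the coefficients converge with all derivatives to those of the operator
\[
a\mapsto\big(\Delta^2a,\ \Pi\partial_ta|_{t=0},\ (1-\Pi)\Delta a|_{t=0},\ \Pi\partial_t\Delta a|_{t=0}\big)
\]
on the flat cylinder $\R/\frac{2\pi}w\Z\times[0,1]$, up to nonzero constant factors in the four components. This operator decouples. The $\Lambda^\perp$-part has the conditions $a=\Delta a=0$ at $t=0$, and the $\Lambda$-part has $\partial_ta=\partial_t\Delta a=0$. By odd and even reflection, both reduce to the clamped plate equation on a cylinder of width two. So the operator is an isomorphism onto $H^k$ times the trace spaces, with bounds independent of $w$.

Hence the linearization is invertible for small $w$, and the implicit function theorem gives a solution. It is smooth by elliptic regularity and tends to $F^0$ as the data converge. Finally, we extend $F-F^0$ to $[-r_0,r_0]$ with a fixed extension operator.
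\end{proof}

\section{Fundamental estimates near the junction}\label{sec:est}

Let $F$ be close to $F^0$. In a fixed tubular neighborhood of its junction curve $\gamma$, write $x=\gamma(s)+y$, where $s$ is arc length and $y\perp\gamma'(s)$. A level set of $s$ is called a \emph{slice}. With $t_j=\ip y{e_j(s)}$, the surface $F_j$ is a graph $\ip y{\nu_j(s)}=\varphi_j(s,t_j)$, where $\varphi_j=O(t_j^2)$. Put
\[
n_j=\ip y{\nu_j(s)}-\varphi_j(s,t_j),\qquad p_j=(s,t_j).
\]
Then $(s,t_j,n_j)$ are coordinates which are orthonormal along $\gamma$, and $F_j$ is given by $n_j=0$. Let $\tau_j=\partial_s$ in these coordinates and $P_j(x)=\ker dn_j(x)$.

Fix $\lambda_0>0$ with $|P_i-P_j|>3\lambda_0$ for $i\ne j$. A pair $(x,T)$ is of \emph{type $j$} if $|T-P_j(x)|<\lambda_0$. Choose a smooth partition of unity $\chi_j(x,T)$ with $\chi_j=1$ on pairs of type $j$. Define the \emph{tilt} and the \emph{axial tilt} by
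\[
\ee(x,T)=\min_j|T-P_j(x)|^2,\qquad\ax(x,T)=\sum_j\chi_j(x,T)\ip{\tau_j}\nu^2 .
\]
Both vanish on the tangent planes of the wings, and $\ax=\ip\tau\nu^2$ on $\gamma$. For an immersion $f$ into the tube, put
\[
E=\int\ee\dd V_f,\qquad D=\int\ax\dd V_f .
\]
We write $E(U)$ and $D(U)$ for the contributions of a set $U\subset\R^3$. This section proves the following estimate.

\begin{proposition}\label{prop:stab}
There are $c_0,w_0>0$ and a neighborhood $\mathcal N$ of $F^0$ with the following property. Let $F\in\mathcal N$ and $w\le w_0$, and suppose that $S=F|_{[0,w]}$ is a Willmore book with data $(b,\eta)$. If $f\in\A(b,\eta)$ and $\W(f)\le c_0$, then $f(\Sigma)\subset\{|y|\le2w\}$ and
\[
\W(f)-\W(S)\ge c_0\big(E+\mathbf d(V_f,V_S)^2\big).
\]
\end{proposition}

It suffices to consider sequences $F^k\to F^0$, $w_k\to0$ and $f_k$ with $\W(f_k)\to0$, and to prove the conclusion for large $k$ with a constant independent of $k$. We fix such sequences and mostly omit the index. The symbol $o(1)$ refers to $k\to\infty$, and constants do not depend on $k$.

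\subsection{Blow-ups}

Let $\hat S$ be the book with the longer wings $0\le t_j\le r_1$, for a fixed small $r_1$, and put
\[
V=V_f+V_{\hat S\setminus S}.
\]
As $f$ and $S$ have the same data, $V$ is a piecewise smooth $C^1$ immersed surface whose only boundary is the outer boundary of $\hat S$. A \emph{blow-up} is a subsequential limit of $r_k^{-1}(V-x_k)$, where $r_k\to0$ and $\operatorname{dist}(x_k,\gamma)\to0$. We read it in the frame $(e_\varrho,e_z,\tau)$ at the limit point of the $x_k$. In this frame, the blow-ups of $\hat S$ at points of $\gamma$ equal $\Bk$.

\begin{lemma}\label{lem:blow}
\begin{enumerate}[\upshape(i)]
\item We have $\mu_V(B_r(x))\le Cr^2$ for all balls. Every blow-up belongs to $\Cc$, and the supports converge locally in Hausdorff distance.
\item For large $k$, $f(\Sigma)\subset\{|y|\le2w\}$.
\item If $\liminf r_k/w_k>0$, then $V$ and $\hat S$ have the same blow-up.
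\item For each $c>0$, $\sup\{r^{-2}E(B_r(x)):x\in\R^3,\ r\ge cw\}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:fv} on the wings of $S$ and (J1), a boundary integral $\int_\Gamma\ip Y\eta$ is $O(w)$ if $Y$ is bounded in $C^1$ near $\gamma$. So \eqref{eq:LY} shows that $f(\Sigma)$ has no point at a fixed positive distance from $\gamma$ for large $k$. Then \eqref{eq:fv} with the position vector gives $\mu_f(\Sigma)\le C(\W(f)\mu_f(\Sigma))^{1/2}+Cw$, hence $\mu_f(\Sigma)\to0$.

Apply \eqref{eq:mono} to $V$. It gives the uniform mass bound. Letting first $k\to\infty$, then $\rho\to0$ and $\delta\to0$, it gives the bound $3\pi r^2$ for blow-ups. It also gives $\mu_V(B_r(x))\ge r^2$ for small balls near $\gamma$ centered in $\spt\mu_V$, and the same for $V_f$ if the ball misses $b(\Gamma)$. As $\W(f)\to0$, blow-ups are stationary. They are integral and cyclic by the theorems of Allard and White. This proves (i).

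Let $d=\max(w,\max_{f(\Sigma)}|y|)$. A blow-up at points of $\gamma$ with $\liminf r_k/d_k>0$ agrees with $\Bk$ outside a cylinder, so it equals $\Bk$ by Lemma~\ref{lem:rigid}. Suppose that $d\ge2w$ along a subsequence, and let $z\in f(\Sigma)$ satisfy $|y(z)|=d$. In $B_{d/4}(z)$ we have $V=V_f+V_{\hat S}$, and $V_f$ has mass at least $d^2/16$ there. But at scale $d$, both $V$ and $\hat S$ converge to $\Bk$. This contradiction proves (ii), and (iii) follows.

Finally, (iv) follows from (iii) for radii tending to zero, and from $\mu_f(\Sigma)\to0$ for radii bounded below.
\end{proof}

\subsection{The area of the tilted part}

The next lemma rests on the integrality of the blow-ups. It says that a definite tilt in any direction must be paid for by axial tilt.

\begin{lemma}\label{lem:tilt}
For all $\lambda,\delta>0$ there is $C$ such that, for large $k$,
\[
V(\{\ee>\lambda\})\le\delta E+CD .
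\]
\end{lemma}

\begin{proof}
Let $x$ lie on a sheet of $f$ with $\ee>\lambda$ at $x$. Then $E(\overline B_r(x))\ge\lambda r^2$ for small $r$. Let $r(x)$ be the largest radius with this property. By Lemma~\ref{lem:blow}(iv), $r(x)=o(w)$ uniformly in $x$.

We claim that there is $K\ge1$ such that, for large $k$ and $r=r(x)$,
\begin{equation}\label{eq:alt}
D(B_{Kr}(x))\le r^2/K\quad\Longrightarrow\quad V\big(\{\ee>\lambda\}\cap\overline B_{5r}(x)\big)\le\delta\lambda r^2 .
\end{equation}
Otherwise a diagonal sequence gives a blow-up to which $\tau$ is tangent, which has positive mass in $\{\ee\ge\lambda\}$, and which satisfies $\int_{B_R}\ee\le\lambda R^2$ for all $R>1$. By Lemma~\ref{lem:cyl} it is a sum of planes or half-planes. Letting $R\to\infty$, we see that $\ee\le2\lambda/\pi<\lambda$ on each of them. This is a contradiction.

For the points satisfying the hypothesis of \eqref{eq:alt}, apply Vitali's covering lemma to the balls $\overline B_{r(x)}(x)$. The selected radii satisfy $\lambda\sum r_i^2\le E$, so these points contribute at most $\delta E$. For the other points, apply it to the balls $B_{Kr(x)}(x)$. They contribute at most $C\sum K^2r_i^2\le CK^3D$.
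\end{proof}

\subsection{Lipschitz approximation by a book}

We use $(s,t)=p_j$ as coordinates on the $j$-th wing of $\hat S$. Given vector fields $v=(v_j)$ on the wings, let $V^v$ be the varifold of the deformed wings $p\mapsto p+v_j(p)$. Integrals of $v$ are summed over the wings.

\begin{lemma}\label{lem:lip}
For every small $\ell>0$ there are $\lambda,C_\ell>0$ such that the following holds for large $k$, with
\[
m=C_\ell\,V(\{\ee>\lambda\}).
\]
There are Lipschitz fields $v_j$ with these properties, where $C$ is independent of $\ell$.
\begin{enumerate}[\upshape(i)]
\item The $v_j$ agree on $\gamma$, vanish for $t\ge3w$, and satisfy $v_j(s,t)\perp\gamma'(s)$ and $|\nabla v_j|\le C\ell$.
\item The measure $V-V^v$ has total variation at most $m$. On $\hat S\setminus S$, we have $v=0$ outside a set of area at most $m$.
\item $\int|\nabla v|^2\le C\sum_j\int|\nabla\ip{v_j}{\nu_j(s)}|^2$.
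\end{enumerate}
\end{lemma}

\begin{proof}
We choose $\sigma>0$ small depending on $\ell$, then $\kappa>0$ small depending on $\sigma$, and then $k$ large. Several claims below are proved by contradiction. In those arguments the relevant parameters tend to zero along a subsequence, with $k$ as large as we please relative to them. Fix a metric for the weak convergence of varifolds obeying the mass bound of Lemma~\ref{lem:blow}(i).

\medskip\noindent\textbf{Step 1: good points.}
Call $x\in\spt\mu_V$ \emph{good} if $E(B_r(x))\le\kappa r^2$ for all $r>0$, and let $G$ be the set of good points. Every sheet through a good point has $\ee\le\kappa/\pi$ there, and so has a type. Let $G_j$ be the set of good points with a sheet of type $j$.

By Lemma~\ref{lem:blow}(iv), the points of the wings with $t\ge3w$ are good. Every other point of $\spt\mu_V\setminus G$ is the center of a ball of radius $r=o(w)$ with $E(B_r)>\kappa r^2$. For $\lambda=\kappa/C$, the mass bound shows that $\{\ee>\lambda\}$ has mass at least $c\kappa r^2$ in this ball. By Vitali's lemma,
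\begin{equation}\label{eq:m0}
m_0:=\mu_V(\R^3\setminus G)\le C\kappa^{-1}V(\{\ee>\lambda\}).
\end{equation}
The same covering gives $\mu_V(B_r(x)\setminus G)=o(r^2)$ uniformly for $r\ge cw$.

\medskip\noindent\textbf{Step 2: blow-ups at good points.}
Let $\K$ be the closed set consisting of the translates of $\Bk$, the planes parallel to a wing of $\Bk$, and zero. We claim that, as $\kappa\to0$, every blow-up at good points $x_k$ with $r_k\le\sqrt{w_k}$ lies in $\K$.

All such blow-ups have $\ee=0$. So Lemma~\ref{lem:cyl} applies to them, and their tangent cones at infinity belong to a finite list. Suppose that one blow-up has distance more than $\delta$ from $\K$. We may take $\delta$ so small that each cone in the list within distance $\delta$ of $\K$ lies in $\K$.

Let $r_k'\le\sqrt{w_k}$ be the largest scale at which $V$, rescaled about $x_k$, has distance at least $\delta$ from $\K$. By Lemma~\ref{lem:blow}(iii), $r_k'=o(w_k)$. The blow-up at scale $r_k'$ has distance exactly $\delta$ from $\K$, and distance at most $\delta$ at all larger scales. Hence its cone at infinity is $\Bk$ or a plane. No two wings of $\Bk$ are opposite, so Lemma~\ref{lem:cyl} shows that the blow-up itself is a translate of $\Bk$ or a plane. This contradiction proves the claim.

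In particular, only one sheet passes through a good point. Otherwise a sufficiently fast blow-up would be a sum of several planes.

\medskip\noindent\textbf{Step 3: good points lie on Lipschitz graphs.}
An element of $\K$ has at most one \emph{piece of type $j$}, that is, one wing or plane parallel to $P_j$. We claim that if $x_k\in G_j$, then the origin lies on the piece of type $j$ of each blow-up in Step~2.

Let $q(r)$ be $r^{-2}$ times the mass of type $j$ in $B_r(x_k)$. Then $q(r)>1$ for small $r$. If $q(r)<1$ for some $r\le\sqrt w$, blow up at the infimum of such radii. The limit has mass of type $j$ in every ball about the origin. So its piece of type $j$ contains the origin and has mass at least $\pi R^2/2>R^2$ in every $B_R$. This contradicts the choice of the scale. Hence $q\ge1$ on $(0,\sqrt w]$, which gives the claim.

It follows that
\begin{equation}\label{eq:lip0}
|n_j(x)-n_j(x')|\le\sigma|p_j(x)-p_j(x')|\qquad\text{for $x,x'\in G_j$.}
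\end{equation}
Indeed, $|n_j|\le3w$ on $G_j$, and $n_j=0$ at points of $G_j$ outside $f(\Sigma)$. So only pairs near $\gamma$ with $|x-x'|\le\sqrt w$ matter. In a blow-up at scale $|x-x'|$, both points lie on the single piece of type $j$.

Extend the function given by \eqref{eq:lip0} to a $\sigma$-Lipschitz function $u_j^0(s,t)$ with $|u_j^0|\le3w$, for both signs of $t$. By the contraction principle, the graphs $n_1=u_1^0$ and $n_2=u_2^0$ meet in exactly one point $c(s)$ of each slice. We have $|y(c)|\le Cw$, and the functions $t_j(c(s))$ and $n_j(c(s))$ are $C\sigma$-Lipschitz.

\medskip\noindent\textbf{Step 4: the curve $c$ follows the junction.}
Put
\[
\rho(s)=\sup\{r\ge0:\mu_V(\overline B_r(c(s))\setminus G)\ge\sigma r^2\}.
\]
By Step~1, $\rho=o(w)$. We claim that, as $\sigma,\kappa\to0$, every blow-up at points $c(s_k)$ with $\rho(s_k)<r_k\le\sqrt{w_k}$ equals $\Bk$.

This holds at scale $\sqrt w$ by Lemma~\ref{lem:blow}(iii). If the claim fails, fix a small $\delta$ and blow up at the largest scale at which the distance from $\Bk$ is at least $\delta$. The limit has distance exactly $\delta$ from $\Bk$. As this scale exceeds $\rho(s_k)$, the mass outside $G$ disappears in the limit. So, up to translation, the limit is a blow-up at good points. By Step~2 it is a translate of $\Bk$, and every point of its $j$-th wing is a limit of points of $G_j$. Since $\sigma\to0$, the rescaled graphs of $u_1^0$ and $u_2^0$ converge to the planes containing the first two wings. Hence the origin lies on the axis, and the limit is $\Bk$. This is a contradiction.

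For our choice of parameters, the claim yields $|c-\gamma|\le\ell w$ and the following statements for all $s$ and $\rho(s)<r\le8w$.
\begin{enumerate}[(a)]
\item If $x\in G_j$ lies in the slice $s$ and $|x-c(s)|=r$, then $|x-c(s)-re_j(s)|\le\ell r$.
\item The slice $s$ contains a point $x\in\spt\mu_V$ with $t_j(x)=t_j(c(s))+r$ and $|x-c(s)-re_j(s)|\le\ell r$.
\end{enumerate}
Statement (a) follows from Step~3. For (b), restrict the rescaled $V$ to a small cylinder over a disc in the $j$-th wing of $\Bk$. Its support stays close to the disc, so its projection by $p_j$ has a degree modulo $2$. By White's theorem this degree is one for large $k$, and so the projection is onto.

\medskip\noindent\textbf{Step 5: the approximating graphs.}
Let $G_j'$ be the set of $x\in G_j$ with $|x-c(s)|>\rho(s)$, where $s=s(x)$. By (a) and \eqref{eq:lip0}, $n_j$ is a $C\ell$-Lipschitz function of $p_j$ on the union of $G_j'$ and the curve $c$. Extend it to a $C\ell$-Lipschitz function $u_j$ on
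\[
\Omega_j=\{(s,t):t\ge t_j(c(s))\}.
\]
Then $u_j=0$ for $t\ge3w$, and $V$ agrees with the graph of $u_j$ on $G_j'$.

Apply Vitali's lemma to the balls $\overline B_{\rho(s)}(c(s))$ with $\rho(s)>0$. The selected radii satisfy $\sum\rho_i^2\le m_0/\sigma$. Hence $G_j\setminus G_j'$ has mass at most $Cm_0/\sigma$. The strip $\{0\le t-t_j(c(s))\le2\rho(s)\}$ has area at most $Cm_0/\sigma$ as well. Over a point of $\Omega_j$ outside this strip with $t\le3w$, statement (b) provides a point of $\spt\mu_V$. By (a), this point lies in $G_j'$ if it is good. Therefore $\Omega_j\setminus p_j(G_j')$ has area at most $Cm_0/\sigma$.

Together with \eqref{eq:m0}, this shows that $V$ differs from the sum of the six graphs by at most $m$ in total variation. Also, $u_j$ vanishes at those points of $\hat S\setminus S$ which lie in $G_j'$.

\medskip\noindent\textbf{Step 6: parametrization.}
For $t\ge0$, let $\hat c(s,t)$ be the point of the slice $s$ with
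\[
n_i=u_i\big(s,t_i(c(s))+t\big)\quad\text{for $i=1,2$.}
\]
Thus $\hat c(s,0)=c(s)$. With $\zeta$ as in Proposition~\ref{prop:ift}, put $h_j=\zeta(t/w)\,t_j(\hat c(s,t))$. The coordinate $t_j$ is a smooth function of $(s,n_1,n_2)$ which vanishes for $n_1=n_2=0$. Using $|u_i|\le C\ell w$ and Poincar\'e's inequality, we get
\[
|\nabla h_j|\le C\ell,\qquad\int|\nabla h_j|^2\le C\sum_{i=1,2}\int_{\Omega_i}|\nabla u_i|^2 .
\]
Let $v_j(s,t)$ be the vector from the point with $j$-th coordinates $(s,t,0)$ to the point with coordinates $(s,\,t+h_j,\,u_j(s,t+h_j))$. The deformed wing is then the graph of $u_j$ over $\Omega_j$. This gives (i) and (ii), since $h_j=0$ for $t\ge w/2$.

Moreover, $\int|\nabla v|^2\le C\sum_j\int|\nabla u_j|^2$. The gradients of $\ip{v_j}{\nu_j(s)}$ and $u_j(s,t+h_j)$ differ by $O(w|\nabla h_j|+|h_j|)$. Another use of Poincar\'e's inequality gives (iii).
\end{proof}

\subsection{Comparison of the energies}\label{sec:energy}

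\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Take $v$ and $m$ from Lemma~\ref{lem:lip}. The number $\ell$ is fixed in Step~3. Remove the parts $t>5w$ from $V$ and $\hat S$, where they agree. We have
\begin{equation}\label{eq:basic}
\int|v|^2\le Cw^2\int|\nabla v|^2,\qquad E+\mathbf d(V_f,V_S)^2\le C\Big(\int|\nabla v|^2+m\Big).
\end{equation}

\medskip\noindent\textbf{Step 1: two vector fields.}
Add to $X$ a field depending only on $s$ and tending to zero smoothly, so that the sum satisfies (J2) for $S$. We still call it $X$. Let $R(x)=y$. On the $j$-th wing of $\hat S$, put
\[
Y_j=-(\vec H+X^\perp),\qquad Z_j=-R^\perp .
\]
Both vanish on $\gamma$. Their gradients are $o(1)$ for $t\le5w$, by \eqref{eq:base} and because $Z_j=O(t^2)$.

Define $\tilde Y$ on the deformed book by $\tilde Y(p+v_j(p))=Y_j(p)$, and $\tilde Z$ likewise. The deformed wings leave their common curve in directions $C\ell$-close to the $e_j$. So $\tilde Y$ and $\tilde Z$ have Lipschitz constant $o(1)$ and size $o(w)$. Extend them to $\R^3$ with the same bounds, and put
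\[
\tilde X=X+\tilde Y,\qquad\tilde R=R+\tilde Z,\qquad\vec g=\vec H+\tilde X^\perp\ \text{ on $V$.}
\]
Consider
\begin{align*}
I_1(v)&=\int\big(\dv_T\tilde X-|\tilde X^\perp|^2-3\ax\big)\dd V^v,\\
I_2(v)&=\int\big(\dv_T\tilde R-2\ip{\tilde X^\perp}{\tilde R}\big)\dd V^v .
\end{align*}
Since $\tilde Y$ and $\tilde Z$ move with the deformation, these are integrals over the wings of smooth functions of $(p,v,\nabla v)$ with uniformly bounded derivatives. For $v=0$, both $\vec H+\tilde X^\perp$ and $\tilde R^\perp$ vanish on the wings.

\medskip\noindent\textbf{Step 2: expansion of the energy.}
Apply \eqref{eq:square} to $V$ and to $\hat S$. The terms on the outer boundary agree, and those of $\hat S$ on $\gamma$ cancel by (J1). By \eqref{eq:key}, the integrand $\dv_T\tilde X-|\tilde X^\perp|^2-3\ax$ is uniformly $o(1)$ on $\{|y|\le6w\}$. Replacing $V$ by $V^v$ in its integral therefore costs $o(1)m$, and
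\[
\W(f)-\W(S)=\|\vec g\|_{L^2(V)}^2+3D+I_1(v)-I_1(0)+o(1)m .
\]
For a smooth deformation $v'$ as in Lemma~\ref{lem:first}, \eqref{eq:square} gives
\[
I_1(v')=\W(V^{v'})-\int_{\gamma+v'}\Big\langle X,\sum_je_j\Big\rangle-\int\big(|\vec H+\tilde X^\perp|^2+3\ax\big)\dd V^{v'}+\text{const}.
\]
The last integral vanishes to second order at $v'=0$. By Lemma~\ref{lem:first} and approximation,
\[
I_1'(0)v=\int_{\hat S\setminus S}(\Delta H+|A^0|^2H)\ip v\nu\dd\mu .
\]
This is $O(wm)$ by Lemma~\ref{lem:lip}(ii).

By \eqref{eq:key} again, the second derivatives of the integrand of $I_1$ with respect to $\nabla v$ are $o(1)$. The Taylor remainder is thus at most $\int\big(o(1)|\nabla v|^2+C|v||\nabla v|+C|v|^2\big)$. With \eqref{eq:basic} we obtain
\begin{equation}\label{eq:A}
\W(f)-\W(S)=\|\vec g\|_{L^2(V)}^2+3D+o(1)\Big(\int|\nabla v|^2+m\Big).
\end{equation}

\medskip\noindent\textbf{Step 3: a Caccioppoli inequality.}
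By \eqref{eq:fv} on $V$ and on $\hat S$,
\[
\int\big(\dv_T\tilde R-2\ip{\tilde X^\perp}{\tilde R}\big)\dd V=I_2(0)-2\int\ip{\vec g}{\tilde R^\perp}\dd V .
\]
On the deformed wings $|\tilde R^\perp|\le C(|v|+|\nabla v|)$. Hence
\begin{equation}\label{eq:I2}
I_2(v)-I_2(0)\le Cm+C\|\vec g\|_{L^2(V)}\Big(\int|\nabla v|^2+m\Big)^{1/2}.
\end{equation}
For smooth $v'$, formula \eqref{eq:fv} gives
\[
I_2(v')=-2\int\ip{\vec H+\tilde X^\perp}{\tilde R^\perp}\dd V^{v'}-\int_{\gamma+v'}\Big\langle R,\sum_je_j\Big\rangle+\text{const}.
\]
In both integrals, each factor vanishes for $v'=0$. So $I_2'(0)=0$.

On $\gamma$ we have $\dv_TR=1+\ip\tau\nu^2$ and $R=0$. For a flat wing deformed to $(s,\,t+v^e,\,v^\nu)$, the product of $1+\ip\tau\nu^2$ and the area element equals
\[
1+\partial_tv^e+\tfrac12|\nabla v^\nu|^2+(\partial_sv^\nu)^2+O(|\nabla v|^3).
\]
The second derivatives of the integrand of $I_2$ with respect to $\nabla v$ differ from those of this model by $o(1)$. The component of $\nabla v$ along $\gamma'$ is $O(|v|)$, since $v\perp\gamma'$. Taylor's formula and \eqref{eq:basic} give
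\[
I_2(v)-I_2(0)\ge\frac12\sum_j\int|\nabla\ip{v_j}{\nu_j}|^2-(C\ell+o(1))\int|\nabla v|^2 .
\]
By Lemma~\ref{lem:lip}(iii), we can fix $\ell$ so small that the right-hand side is at least $c\int|\nabla v|^2$. Then \eqref{eq:I2} and \eqref{eq:basic} yield
\begin{equation}\label{eq:B}
E+\int|\nabla v|^2\le C\big(m+\|\vec g\|_{L^2(V)}^2\big).
\end{equation}

\medskip\noindent\textbf{Step 4: conclusion.}
By Lemma~\ref{lem:tilt}, $m\le\delta E+C_\delta D$ for every $\delta>0$ and large $k$. For small $\delta$, \eqref{eq:B} gives
\[
m+\int|\nabla v|^2\le C\big(D+\|\vec g\|_{L^2(V)}^2\big).
\]
So the error term in \eqref{eq:A} can be absorbed, and $\W(f)-\W(S)\ge c\big(m+\int|\nabla v|^2\big)$ for large $k$. The proposition follows from \eqref{eq:basic} and Lemma~\ref{lem:blow}(ii).
\end{proof}

\section{Proof of the main results}\label{sec:proof}

It remains to bound the tilt of a smooth surface from below in terms of its topology.

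\begin{proposition}\label{prop:top}
In the situation of Proposition~\ref{prop:stab}, there is $c>0$, independent of $f$, such that $\chi(\Sigma)\ge-n$ implies $E\ge c/(n+1)$ for all $n\ge0$.
\end{proposition}

\begin{proof}
Each of the six boundary curves meets every slice once and transversally. So almost every level set of $s\circ f$ contains an arc which joins two different boundary curves. At its ends, the tangent planes of $f$ are $P_i$ and $P_j$ with $i\ne j$. Hence $\ee$ increases from $0$ to at least $\lambda_0^2$ along the arc. Since $|\nabla\ee|\le C\sqrt{\ee}\,(|A|+1)$ on $\Sigma$, the coarea formula gives
\[
c\le\int_\Sigma\sqrt{\ee}\,(|A|+1)\dd\mu_f\le CE^{1/2}\Big(\int_\Sigma|A|^2\dd\mu_f+\mu_f(\Sigma)\Big)^{1/2}.
\]
The area is bounded by \eqref{eq:fv}. By the Gauss--Bonnet theorem,
\[
\int_\Sigma|A|^2\dd\mu_f=4\W(f)-4\pi\chi(\Sigma)+2\int_{\partial\Sigma}k_g\le C+4\pi n .\qedhere
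\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:limit}]
Take $c_0$, $w_0$ and $\mathcal N$ from Proposition~\ref{prop:stab}. Shrink $\mathcal N$ so that Lemma~\ref{lem:tower} applies to the directions $e_j(s)$ of all books in $\mathcal N$ satisfying (J1), and so that no two of these directions are parallel. Fix $w\le w_0$ so small that Proposition~\ref{prop:ift} applies, and that for all $F\in\mathcal N$ the book $F|_{[0,w]}$ is embedded away from $\gamma$ and has energy less than $\min(\varepsilon,c_0/2)$.

Let $\mathcal U$ be the open neighborhood of the data of $F^0|_{[0,w]}$ provided by Proposition~\ref{prop:ift}. For $(b,\eta)\in\mathcal U$, let $S$ be the corresponding Willmore book.

If $f\in\A(b,\eta)$ and $\W(f)>c_0$, then $\W(f)-\W(S)>c_0/2$. Otherwise Propositions~\ref{prop:stab} and~\ref{prop:top} apply. In both cases,
\[
\W(f)\ge\W(S)+\frac c{g+1}\qquad\text{whenever $\chi(\Sigma)\ge-4-2g$.}
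\]
Conversely, Proposition~\ref{prop:glue} gives $M_g(b,\eta)\le\W(S)+C/g$ for large $g$. Hence $M(b,\eta)=\W(S)<\varepsilon$, and \eqref{eq:rate} holds. The inequality in Theorem~\ref{thm:limit} is contained in Proposition~\ref{prop:stab}.
\end{proof}

\appendix
\section{Saddle towers and the upper bound}\label{app}

The following surfaces are due to Karcher \cite{Kar88} and are classified in \cite{PT07}. We include a proof of their smooth dependence on the directions of the ends. Let $\omega=e^{i\pi/3}$.

\begin{lemma}\label{lem:tower}
Let $\theta=(\theta_1,\dots,\theta_6)$ be unit vectors in $\R^2$ with sum zero, sufficiently close to $(\omega^j)_j$. Then there is an embedded minimal sphere with six punctures $\mathcal T_\theta\subset\R^2\times\R/2\pi\Z$ which depends smoothly on $\theta$. Its $j$-th end is a graph over $[K,\infty)\theta_j\times\R/2\pi\Z$ with height
\[
\psi_j(\theta,t,h)=d_j(\theta)+O(e^{-t}),
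\]
where the error bound also holds for all derivatives.
\end{lemma}

\begin{proof}
For distinct points $q_j\in\Sph^1\subset\mathbb C$, consider the harmonic map
\[
z\mapsto\Big(-\sum_j\theta_j\log|z-q_j|,\ \sum_j(-1)^j\arg(z-q_j)\Big).
\]
It extends smoothly to $z=\infty$. It is conformal if and only if
\begin{equation}\label{eq:conf}
\sum_j\frac{\theta_j}{z-q_j}\cdot\sum_j\frac{\bar\theta_j}{z-q_j}=\Big(\sum_j\frac{(-1)^j}{z-q_j}\Big)^2 .
\end{equation}
The double poles cancel. With $c_{jl}=\ip{\theta_j}{\theta_l}-(-1)^{j+l}$, the simple poles cancel if and only if $\sum_{l\ne j}c_{jl}/(q_j-q_l)=0$ for all $j$. Since $\sum_{l\ne j}c_{jl}=0$, this says that $q$ is a critical point of
\[
\Psi(q)=\sum_{j<l}c_{jl}\log|q_j-q_l|
\]
on $(\Sph^1)^6$. For the same reason, $\Psi$ is invariant under M\"obius transformations of the circle.

For $\theta_j=q_j=\omega^j$, the three sums in \eqref{eq:conf} equal $6$, $6z^4$ and $6z^2$, each divided by $z^6-1$. So \eqref{eq:conf} holds. The surface is Karcher's symmetric tower with six ends, which is embedded \cite{Kar88}. In angular variables, the Hessian of $\Psi$ at this point is
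\[
-\tfrac32\sum_j(x_j-x_{j+1})^2+\tfrac12\sum_j(x_j-x_{j+2})^2 .
\]
Its eigenvalues are $-6\sin^2(\pi n/6)+2\sin^2(\pi n/3)$ for $n\in\Z/6\Z$, that is, $0,0,0,-3,-3,-6$. The kernel is tangent to the M\"obius orbit. After fixing three of the $q_j$, the implicit function theorem gives a smooth family of critical points $q(\theta)$.

Expanding the map at $q_j$ gives the description of the ends. As the ends diverge in different directions, the nearby surfaces remain embedded.
\end{proof}

\begin{proposition}\label{prop:glue}
Let $S$ be one of the Willmore books in Section~\ref{sec:proof}. For every large integer $N$ there is an embedding $f_N$ of a connected orientable surface of genus $2N-2$ with the Dirichlet data of $S$ and
\[
\W(f_N)\le\W(S)+C/N .
\]
\end{proposition}

\begin{proof}
Constants may depend on $S$. Let $L$ be the length of $\gamma$ and $\varepsilon=L/(2\pi N)$. In a periodic normal frame close to $(e_\varrho,e_z)$, the co-normals $e_j(s)$ define a smooth loop $\theta(s)$ of parameters for Lemma~\ref{lem:tower}.

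For $t_j\ge K\varepsilon$, replace the $j$-th wing by the graph
\[
n_j=\varepsilon\,\zeta(t_j/w)\,\psi_j\big(\theta(s),t_j/\varepsilon,s/\varepsilon\big).
\]
In the formula for its mean curvature, the term of order $1/\varepsilon$ carries a factor $e^{-t/\varepsilon}$. It vanishes if the coefficients are frozen on $\gamma$, because $\mathcal T_{\theta(s)}$ is minimal. Freezing changes the coefficients by $O(t+\varepsilon)$. Hence the mean curvature and the area element differ from those of the wing by $O(\varepsilon+e^{-t/2\varepsilon})$. The six graphs therefore have energy at most $\W(S)+C\varepsilon$.

Next, parametrize a large compact part of $\mathcal T_\theta$ over a fixed tower, smoothly in $\theta$, and lift to $\R^2\times\R/2\pi N\Z$. Write the parametrization as $(Y,h)(\theta,q)$, and let $h_0(q)$ be the height on the fixed tower. Using the normal frame, define the core by
\[
q\mapsto\gamma(\varepsilon h)+\varepsilon Y,\qquad\text{where $(Y,h)$ is evaluated at $\big(\theta(\varepsilon h_0(q)),q\big)$.}
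\]
After dilation by $1/\varepsilon$, the core is locally $O(\varepsilon)$-close in $C^2$ to an exact tower. The same holds for the graphs where $K\varepsilon\le t_j\le2K\varepsilon$, so we can join the two by a cutoff in this region. The core and the transition region then have bounded mean curvature and area $O(\varepsilon)$.

The resulting surface is embedded and has the data of $S$. It is a connected $N$-fold cyclic cover of a sphere with six holes, and it has six boundary curves. Thus it is orientable with $\chi=-4N$, and its genus is $2N-2$.
\end{proof}

\end{document}
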